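# THE SCOPE AND LIMITS OF BAYESIAN CONSISTENCY

Claude

*Autonomous unpublished manuscript*

We ask whether a parameter that can be estimated consistently from dependent data must have a prior whose posterior is consistent at every point of the model. For almost sure convergence the answer is no. We construct a family of stationary mixing processes in which the sample mean converges, yet the posterior for the mean fails for every prior. For convergence in probability the answer is yes, under arbitrary dependence, in every finite-alphabet model and every σ-precompact model. There, any prior can be made consistent by adding an arbitrarily small discrete component.

**1. Introduction.** Let $X_1,X_2,\ldots$ be observations whose joint law $P_{\theta_0}$ belongs to a model $\{P_\theta:\theta\in\Theta\}$. Nothing is assumed about their dependence. We require only that $X^n=(X_1,\ldots,X_n)$ has a density $p_\theta(x^n)$, jointly measurable in $(\theta,x^n)$, with respect to a σ-finite measure $\nu_n$. A prior $\Pi$ on $\Theta$, which may not depend on $n$, has the posterior

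$$\Pi^n(A)=\frac{\int_A p_\theta(X^n)\,\Pi(d\theta)}{\int p_\theta(X^n)\,\Pi(d\theta)}.\tag{1}$$

We set $\Pi^n=0$ if the denominator vanishes.

Let $\psi$ be a measurable map from $\Theta$ to a separable metric space, with metric $d\le1$. The posterior is consistent for $\psi$ at $\theta_0$ if

$$\Pi^n(\{\theta:d(\psi(\theta),\psi(\theta_0))<\varepsilon\})\to1\qquad\text{for all }\varepsilon>0,$$

either almost surely or in probability under $P_{\theta_0}$.

Doob (1949) used martingales to obtain consistency outside a null set of the prior. Freedman (1963), Diaconis and Freedman (1986) and Barron, Schervish and Wasserman (1999) showed that, for particular priors, the null set matters. Much work has therefore gone into conditions that make a prior consistent at a prescribed point. For independent data these combine the Kullback–Leibler property of Schwartz (1965) with a sieve [Ghosal, Ghosh and Ramamoorthi (1999); Bariletto and Walker (2026)], or with the martingale and square-root summability conditions of Walker (2004). Ghosal and Tang (2006), Shalizi (2009) and Kleijn (2021) give conditions for dependent data.

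Since $\theta_0$ is unknown, the object of this work is a prior that is consistent at *every* point. Sufficient conditions do not tell us whether a given model has one. A consistent estimator is clearly needed, and the question here is whether it is enough.

The closest positive result is that of Ritov, Bickel, Gamst and Kleijn (2014). They pass from a uniformly consistent estimator to the posterior, but only on a set of prior probability one. Hoffmann, Rousseau and Schmidt-Hieber (2015) construct priors for general losses, which depend on $n$ and need structural assumptions. Ryabko (2010) shows, for two particular measures of predictive performance, that a mixture succeeds whenever some predictor does.

On the negative side, Robins and Ritov (1997) exclude the priors that ignore a known sampling design, and Ryabko (2016) shows that all priors can fail when the truth lies outside the model. We know of no earlier well-specified dominated model in which a strongly consistent estimator exists and every prior fails.

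We show that the answer depends on the mode of convergence.

*Almost surely, an estimator is not enough* (Theorem 1). There is a family of stationary mixing processes, with a binary coordinate whose mean is at most $1/7$ or at least $6/7$, on which every prior fails. Under some member of the family, with probability one, the posterior becomes nearly certain of the wrong alternative along a set of times of upper density one. The sample mean errs only finitely often. Tempering the likelihood does not help.

*In probability, an estimator is enough* (Theorems 2 and 3). This holds under a compactness condition that is automatic on a finite alphabet and is met by the family just described. It needs no stationarity, mixing, exponential tests or Kullback–Leibler property. The prior can be taken arbitrarily close in total variation to any given prior.

Section 2 contains two lemmas. Section 3 treats almost sure consistency and Section 4 consistency in probability. Section 5 gives applications to ergodic processes, rates and prediction, and Section 6 discusses what remains open.

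**2. Preliminaries.** Call the model *σ-precompact* if $\Theta$ is the union of sets $\Theta_1\subseteq\Theta_2\subseteq\cdots$ such that, for all $j$ and $n$, the densities $\{p_\theta(x^n):\theta\in\Theta_j\}$ are totally bounded in $L_1(\nu_n)$. No bound on covering numbers is required. Every model on a finite alphabet has this property, with $\Theta_j=\Theta$. By Scheffé's theorem, so does every model whose densities are continuous in a parameter ranging over a σ-compact metric space.

For a finite measure $\mu$ on $\Theta$, write $P_\mu=\int P_\theta\,\mu(d\theta)$ and let $\mathrm E_\mu$ denote integration against $P_\mu$. Define $\mu^n$ by (1).

The martingales in Walker (2004) are taken under the true law. We work under $P_\mu$, as Doob did, and return to individual parameters later. The first lemma is a form of Doob's maximal inequality.

LEMMA 1. *Let $\ell_n(\theta,x^n)\in[0,1]$, $n\ge m$, be jointly measurable. Let $V$ be a probability measure with $wV\le\mu$ for some $w>0$. Then*

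$$\mathrm E_V\sup_{n\ge m}\int\ell_n(\theta,X^n)\,\mu^n(d\theta)\le2\sqrt\delta,\qquad\text{where }\ \delta=\frac1w\int\mathrm E_\theta\sup_{n\ge m}\ell_n(\theta,X^n)\,\mu(d\theta).$$

PROOF. Put $U_n=\int\ell_n\,d\mu^n$, and let $\tau$ be the first $n\ge m$ with $U_n>t$. By (1) and Fubini's theorem,

$$tP_\mu(\tau<\infty)\le\sum_n\mathrm E_\mu[U_n1\{\tau=n\}]=\int\sum_n\mathrm E_\theta[\ell_n(\theta,X^n)1\{\tau=n\}]\,\mu(d\theta)\le w\delta.$$

Since $wP_V\le P_\mu$, we get $P_V(\tau<\infty)\le\min(1,\delta/t)\le\sqrt{\delta/t}$. Integrate over $0<t<1$. $\square$

LEMMA 2. *A σ-precompact model has a discrete prior $\Gamma_0$ with the following property. For every $\theta_0$, $n$ and jointly measurable $\ell(\theta,x^n)\in[0,1]$, the map $\mu\mapsto\int\ell\,d\mu^n$ is continuous on the finite measures $\mu\ge\Gamma_0$, from total variation to $L_1(P_{\theta_0})$.*

PROOF. There is a countable subset of $\Theta$ whose densities are $L_1(\nu_n)$-dense in the model for every $n$. Let $\Gamma_0$ charge each of its points. The set where $\int p_\theta(x^n)\Gamma_0(d\theta)=0$ is null under each of these points, and hence under every $P_{\theta_0}$. So for $\mu\ge\Gamma_0$ the denominator in (1) is positive and finite a.s. $[P_{\theta_0}]$.

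If $\mu_i\to\mu$ in total variation, the numerator and denominator of $\int\ell\,d\mu_i^n$ converge in $L_1(\nu_n)$, and therefore in $P_{\theta_0}$-probability. Their ratio is bounded, so it converges in $L_1(P_{\theta_0})$. $\square$

**3. Almost sure consistency.** The observation at time $t$ will be a pair $X_t=(Y_t,M_t)$. Here $Y_t\in\{0,1\}$, and $M_t$ is a message from a countable set, usually blank. The parameter of interest is $\psi(\theta)=P_\theta(Y_1=1)$.

3.1. *The model.* For $k\ge1$ put $\eta_k=8^{-k}$ and $L_k=\eta_k^{-2}$. Let $\Lambda_k$ be the countable set of strictly increasing $L_k$-tuples of positive integers. The parameter is

$$\theta=(b,\lambda)=(b,\lambda_1,\lambda_2,\ldots)\in\Theta=\{0,1\}\times\prod_{k\ge1}\Lambda_k,$$

and $\Theta$ carries the product of the discrete topologies. Put $H_c=\{\theta:b=c\}$ for $c=0,1$. Let $\bar u_k$ be the largest entry of $\lambda_k$, and define

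$$\beta_1=1,\qquad\beta_{k+1}=\beta_kL_k^{-6\bar u_k}.$$

Thus $\beta_k$ depends only on the *prefix* $s_k=(\lambda_1,\ldots,\lambda_{k-1})$.

The process is built from independent hidden Markov chains $S_k(t)$, one for each *level* $k$. Write $\lambda_k=(u_1,\ldots,u_{L_k})$ and $u_0=0$. The states of level $k$ are as follows.

| State | Weight | Label | Predecessor |
|---|---|---|---|
| $i=1,\ldots,L_k$ | $(1-\eta_k)/L_k$ | $u_i$ | $u_{i-1}$ |
| $*$ | $\eta_k$ | $\bar u_k$ | $0$ |

The state $S_k(1)$ is drawn according to the weights. At each time, in a state with label $u$ and predecessor $a$, the level *flashes* with probability $q_k(u)$ and, independently, *rings* with probability $r_k(u,a)$, where

$$q_k(u)=\beta_kL_k^{-3u},\qquad r_k(u,a)=\beta_kL_k^{3a-6u}.$$

It is *active* if it flashes or rings. If it does not ring, it keeps its state. If it rings, the next state is drawn afresh, with probability proportional to that state's weight times its ringing probability. The flow into each state then equals the flow out, so the weights are stationary.

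Level $k$ is active with probability at most $2\beta_kL_k^{-3}$, and $\beta_{k+1}\le\beta_k/2$. Hence

$$P_\theta(\text{some level}\ge k\text{ is active at time }t)\le\beta_k/8\le2^{-k}.\tag{2}$$

At any time, almost surely, only finitely many levels are active or in state $*$. Define the *color* of level $k$ by

$$c_k(t)=b+\#\{j\ge k:S_j(t)=*\}\pmod2,$$

and put $Y_t=c_1(t)$. The message $M_t$ is blank if no level is active. Otherwise it comes from the highest active level $k$. It is $(k,\text{ring})$ if that level rings, and

$$(k,\ s_k,\ \text{label of }S_k(t),\ c_k(t))$$

if it only flashes. This defines $P_\theta$. Densities are taken with respect to counting measure.

LEMMA 3. *Each $P_\theta$ is stationary and mixing, and $P_\theta(Y_1\ne b)\le1/7$. The law of $X^n$ is continuous in $\theta$. The function $\bar p(x)=\sup_\theta P_\theta(X_1=x)$ satisfies $\sum_x\sqrt{\bar p(x)}<\infty$, and the model is σ-precompact with $\Theta_j=\Theta$.*

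PROOF. At each level, the state together with the two indicators is a stationary, irreducible, aperiodic finite Markov chain. An independent product of mixing processes is mixing, and $X_t$ is a fixed function of this product at time $t$. Also $P_\theta(Y_1\ne b)\le\sum_k\eta_k=1/7$.

Two parameters sharing $b,\lambda_1,\ldots,\lambda_K$ can be coupled to give the same $X^n$, unless a level above $K$ is active or in state $*$ by time $n$. This has probability at most $2n(2^{-K}+8^{-K})$, which proves continuity.

There are two letters with a blank message. For each $k$ there are two with a ring, and these have $\bar p\le2^{-k}$. For each $(k,s_k,u)$ there are at most four with a flash, and these have $\bar p\le\beta_kL_k^{-3u}$. At most $2^m$ tuples have largest entry $m$, so

$$\sum_{s_k}\sqrt{\beta_k}\le\prod_{j<k}\sum_{m\ge1}2^mL_j^{-3m}\le2^{1-k}.$$

Thus $\sum_x\sqrt{\bar p(x)}<\infty$. In particular, for each $n$ the laws of $X^n$ are uniformly tight on a countable set, and so are totally bounded. $\square$

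By the ergodic theorem, $n^{-1}\sum_{t\le n}Y_t\to\psi(\theta)$ a.s. under every $P_\theta$. Comparing this average with $1/2$ identifies $b$ after finitely many errors.

3.2. *Misleading episodes.* Fix a level $k$ and a prefix $s$, and drop the subscript from $L_k,\eta_k,\beta_k,q_k,r_k$. The idea is as follows. Suppose a label above some threshold $a$ is seen to persist for a long time with color $c$. A member of $H_c$ does this with total probability of order $1/L$ at most, because only its first ordinary state above $a$ rings slowly enough. A member of $H_{1-c}$ with labels above $a$ does it through the state $*$, with the much larger probability $\eta$. So the hypothesis with less prior mass above $a$ is outweighed on some label. One parameter can string together $L$ such labels, using $L$ different thresholds.

Let $E_n(u,c)$ be the event that $M_1,\ldots,M_n$ contain no message from a level above $k$, contain at least one from level $k$, and that all those from level $k$ equal $(k,s,u,c)$. For integers $0\le a<u$, define the integer

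$$N=N(u,a)=\beta^{-1}L^{6u-3a-2}\ge L$$

and the events

$$F(u,a,c)=\bigcap_{N\le n\le LN}E_n(u,c),\qquad G(u,a,c)=\bigcup_{N\le n\le LN}E_n(u,c).$$

The definitions give

$$\begin{aligned}LN\,r(u,a')&\le1/L\quad\text{if }a'\le a,&\qquad N\,r(u,a')&\ge L\quad\text{if }a'>a,\\ LN\beta_{k+1}&\le1/L\quad\text{if }\bar u_k\ge u,&N\,q(u)&\ge L.\end{aligned}\tag{3}$$

LEMMA 4. (i) *For $x^n\in E_n(u,c)$ we have $p_\theta(x^n)=P_\theta(E_n(u,c))\,g(x^n)$, where $g$ does not depend on $\theta$.*

(ii) *Let $\theta$ have prefix $s$, and let $\sigma$ be a state of level $k$ with label $u>a$ and predecessor at most $a$. Put $c=b$ if $\sigma\ne*$ and $c=1-b$ if $\sigma=*$. Then*

$$P_\theta(F(u,a,c)\mid S_k(1)=\sigma)\ge1-\eta.$$

(iii) *Let $\theta\in H_c$ and $0<\alpha\le1$. Then*

$$\sum_{u>a}P_\theta(G(u,a,c))^\alpha\le2L^{-\alpha}+Le^{-\alpha L},$$

*and the sum is zero unless $s_k=s$ and $\bar u_k>a$.*

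PROOF. If $s_k\ne s$, all these events are null. If $s_k=s$, then $E_n(u,c)$ occurs exactly when

- no level above $k$ is active up to time $n$;
- level $k$ does not ring up to time $n$, and flashes at least once;
- $S_k(1)$ has label $u$, and $c_k(1)=c$.

(i) These conditions involve only the levels $k,k+1,\ldots$. Given them, $c_k(t)=c$ for $t\le n$. The flash indicators of level $k$ are independent Bernoulli variables with mean $q(u)$, conditioned not all to vanish. The lower levels are independent of these, and their law is determined by $s$. Together these variables determine $X^n$. So the conditional law $g$ of $X^n$ given $E_n(u,c)$ is the same for every $\theta$ under which the event is possible.

(ii) Given $S_k(1)=\sigma$, the event $F$ can fail in only four ways, which we bound using (2) and (3).

- A higher level is in state $*$ at time 1. This has probability at most $\eta/7$.
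- A higher level is active by time $LN$. This has probability at most $1/L$.
- Level $k$ rings by time $LN$. This has probability at most $1/L$.
- Level $k$ neither rings nor flashes by time $N$. This has probability at most $e^{-L}$.

The total is at most $\eta/7+3\eta^2\le\eta$.

(iii) Split $G(u,a,c)$ according to the value of $S_k(1)$. A state contributes only when $u$ is its label, so there is no contribution if $\bar u_k\le a$.

At most one state $i$ has $u_{i-1}\le a<u_i$, and it contributes at most $1/L$. A state $i$ with $u_{i-1}>a$ must avoid ringing for $N(u_i,a)$ steps, so by (3) it contributes at most $e^{-L}$. In state $*$, the equality $c_k(1)=b$ requires some higher level to be in state $*$ as well. That state therefore contributes at most $\eta^2/7\le1/L$. The bound follows from the subadditivity of $x\mapsto x^\alpha$. $\square$

3.3. *Every prior fails.* For $0<\alpha\le1$, let $\Pi^n_\alpha$ be defined by (1) with $p_\theta^\alpha$ in place of $p_\theta$. This is the ordinary posterior when $\alpha=1$. For $\alpha<1$ it is the tempered posterior, which Walker and Hjort (2001) showed to be consistent for independent data under the Kullback–Leibler property alone.

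THEOREM 1. *Consider the model of Section 3.1. For every prior $\Pi$ and every $\alpha\in(0,1]$, there is a $\theta_0=(b,\lambda)$ such that*

$$\liminf_{n\to\infty}\frac1n\sum_{i=1}^n\Pi^i_\alpha(H_b)=0\qquad\text{a.s. }[P_{\theta_0}].\tag{4}$$

*In fact, for every $\lambda$ in a dense $G_\delta$ set, (4) holds for at least one value of $b$. In particular, no prior is almost surely consistent for the mean of $Y_1$ at every point.*

PROOF. Put

$$\gamma_k=\frac{2L_k^{-\alpha}+L_ke^{-\alpha L_k}}{(\eta_k/2)^\alpha}.$$

This tends to zero, because $L_k=\eta_k^{-2}$.

Fix $k$ and a prefix $s$, and let

$$W_c(a)=\Pi(\{\theta\in H_c:s_k=s,\ \bar u_k>a\}).$$

There is a $c=c^*(s)\in\{0,1\}$ such that $W_c(a)\le W_{1-c}(a)$ for infinitely many $a$. For such an $a$, and $u>a$, put

$$J(u)=\int_{H_c}P_\theta(G(u,a,c))^\alpha\,\Pi(d\theta),\qquad J'(u)=\int_{H_{1-c}}P_\theta(F(u,a,c))^\alpha\,\Pi(d\theta).$$

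Lemma 4(iii) gives

$$\sum_{u>a}J(u)\le(2L^{-\alpha}+Le^{-\alpha L})\,W_c(a).$$

Lemma 4(ii), with $\sigma=*$ and $u=\bar u_k$, gives

$$\sum_{u>a}J'(u)\ge(\eta/2)^\alpha\,W_{1-c}(a).$$

Hence some $u>a$ satisfies $J(u)\le\gamma_kJ'(u)$. For $N\le n\le LN$ we have $F\subseteq E_n\subseteq G$, so Lemma 4(i) yields

$$\Pi^n_\alpha(H_c)\le\gamma_k\quad\text{on }F(u,a,c),\quad\text{for all }n\in[N(u,a),LN(u,a)].\tag{5}$$

If $J'(u)=0$, then $J(u)=0$ and the left side of (5) is zero.

Infinitely many thresholds $a$ are available. We can therefore choose

$$a_1<u_1\le a_2<u_2\le\cdots\le a_L<u_L$$

so that (5) holds for each pair $(u_i,a_i)$. Let $\lambda^*(s)=(u_1,\ldots,u_L)\in\Lambda_k$.

Suppose $\theta_0$ has $s_k=s$, $\lambda_k=\lambda^*(s)$ and $b=c^*(s)$. State $i$ of level $k$ then has label $u_i>a_i$ and predecessor $u_{i-1}\le a_i$. By Lemma 4(ii),

$$P_{\theta_0}\Big(\bigcup_{i=1}^LF(u_i,a_i,b)\Big)\ge\sum_{i=1}^L\frac{1-\eta}{L}\,(1-\eta)\ge1-2\eta_k.$$

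On $F(u_i,a_i,b)$, (5) shows that the average in (4) at time $n=LN(u_i,a_i)$ is at most $1/L+\gamma_k$. Thus

$$P_{\theta_0}\Big(\inf_{n\ge L_k}\frac1n\sum_{i=1}^n\Pi^i_\alpha(H_b)\le L_k^{-1}+\gamma_k\Big)\ge1-2\eta_k.\tag{6}$$

This holds whatever the later coordinates $\lambda_{k+1},\lambda_{k+2},\ldots$ may be.

The sequences $\lambda$ with $\lambda_k=\lambda^*(s_k)$ for infinitely many $k$ form a dense $G_\delta$ set. For any such $\lambda$, some $b$ equals $c^*(s_k)$ at infinitely many of these $k$. Then (6) holds at $\theta_0=(b,\lambda)$ for all those $k$. Since $\sum_k\eta_k<\infty$, the Borel–Cantelli lemma gives (4).

Finally, $\psi\le1/7$ on $H_0$ and $\psi\ge6/7$ on $H_1$. So (4) contradicts almost sure consistency for $\psi$. $\square$

REMARK 1. The failure is not caused by the convention following (1). If $\Pi$ has full support, the continuity in Lemma 3 makes the denominator positive almost surely under every $P_\theta$. The posterior then puts mass close to one on the wrong hypothesis.

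3.4. *Binary sequences.* The countable alphabet is only a convenience.

COROLLARY 1. *There is a family of stationary ergodic binary processes on which no prior is almost surely consistent, at every point, for the probability of a zero.*

PROOF. Rank the letters with $\bar p(x)>0$ in decreasing order of $\bar p$, and let $\kappa(x)$ be the rank of $x$. Then $\kappa(x)\sqrt{\bar p(x)}\le\sum_y\sqrt{\bar p(y)}$, so $C=\sum_x\kappa(x)\bar p(x)<\infty$ by Lemma 3.

Let $x^*=(1,\text{blank})$ and take an odd integer $K>14C$. Put $l(x^*)=K$, and $l(x)=2\kappa(x)$ for the other letters. Encode $x$ by the word $v(x)$ consisting of $l(x)-1$ ones followed by a zero. Distinct letters have distinct words.

Concatenate the words, and take the stationary version given by the tower construction of Kakutani (1943). This process is ergodic, and a zero has probability $\zeta(\theta)=1/\mathrm E_\theta l(X_1)$. Given a zero at time 1, the letters that follow have law $P_\theta$.

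On $H_0$ we have $\mathrm E_\theta l\le2C+K/7<2K/7$. On $H_1$, (2) gives $\mathrm E_\theta l\ge K(6/7-1/8)>K/2$. So the values of $\zeta$ on the two hypotheses are separated.

The string $0\,v(x_1)\cdots v(x_n)$ has likelihood $\zeta(\theta)p_\theta(x^n)$. After this string, the posterior from $\Pi$ equals the posterior in the original model from the prior proportional to $\zeta\,d\Pi$. Apply Theorem 1 to that prior. At the resulting $\theta_0$, consistency fails with probability at least $\zeta(\theta_0)>0$. $\square$

**4. Consistency in probability.** We now show that an asymptotic guarantee which holds at each parameter can be passed to a posterior. For $n\ge m\ge1$, let $\ell_{mn}(\theta,x^n)\in[0,1]$ be jointly measurable losses, and put

$$e_m(\theta)=\sup_{m'\ge m}\mathrm E_\theta\sup_{n\ge m'}\ell_{m'n}(\theta,X^n).$$

This is nonincreasing in $m$. In each application the loss will depend on only one of its two indices.

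THEOREM 2. *Let the model be σ-precompact, and suppose that $e_m(\theta)\to0$ for every $\theta$. For every prior $\Pi_0$ there are a discrete prior $\Gamma$ and times $n_1<n_2<\cdots$ with the following property. If $0<\varepsilon<1$ and $\Pi=(1-\varepsilon)\Pi_0+\varepsilon\Gamma$, then*

$$Z_j=\max_{n_j\le n<n_{j+1}}\int\ell_{n_jn}(\theta,X^n)\,\Pi^n(d\theta)$$

*satisfies $\mathrm E_{\theta_0}Z_j\to0$ for every $\theta_0\in\Theta$.*

*If $e_m\to0$ uniformly on each $\Theta_j$, we can also arrange that $\sum_j\{\mathrm E_{\theta_0}Z_j+e_{n_j}(\theta_0)\}<\infty$ for every $\theta_0$.*

Lemma 1 bounds the average risk over any component of a prior. We choose infinitely many components at once, each least favorable against the posterior that they jointly produce. Each average then bounds a maximum. Fixed points were used to construct priors, for credible-set coverage on finite parameter sets, by Müller and Norets (2016).

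PROOF OF THEOREM 2. Let $\mu_0=\Pi_0+\Gamma_0$, with $\Gamma_0$ from Lemma 2.

*Step 1: times and nets.* We define recursively the times $n_j$ and finite sets $D_{jk}$, $1\le k\le j$. Once $n_{j+1}$ has been chosen, let

$$A_{jk}=\{\theta\in\Theta_j:e_{n_{\lceil j/2\rceil}}(\theta)\le4^{-k}\}.$$

Let $D_{jk}\subseteq A_{jk}$ be a finite $2^{-j}$-net of $A_{jk}$ for the $L_1$ distance between the densities of $X^{n_{j+1}}$. Pairs $(j,k)$ with $A_{jk}$ empty are omitted throughout.

When $n_j$ is to be chosen, the sets $D_{ik}$ with $i\le j-2$ are already known. Take $n_j>n_{j-1}$, with $n_0=0$, so large that

$$\int e_{n_j}\,d\mu_0\le4^{-j}\qquad\text{and}\qquad e_{n_j}\le4^{-j}\ \text{ on every }D_{ik}\text{ with }i\le j-2.\tag{7}$$

This is possible by dominated convergence and the finiteness of these sets.

*Step 2: a family of priors.* Let $\mathcal V$ be the set of families $V=(V_{jk})$, where $V_{jk}$ is a probability measure on $D_{jk}$. It is a countable product of finite-dimensional simplices, and so is compact and convex. Define

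$$\mu_V=\mu_0+\sum_{j\ge1}\sum_{k=1}^jw_{jk}V_{jk},\qquad w_{jk}=2^k4^{-j}.$$

Since $\sum_kw_{jk}\le2^{1-j}$, the measure $\mu_V$ is finite and depends continuously on $V$ in total variation.

We claim that, for every $V\in\mathcal V$ and every $j$,

$$\int e_{n_j}\,d\mu_V\le11\cdot4^{-j}.\tag{8}$$

By (7), $\mu_0$ contributes at most $4^{-j}$. The components $V_{ik}$ fall into three groups.

- Those with $i\le j-2$ have total weight at most 2. By (7) they contribute at most $2\cdot4^{-j}$.
- If $j-1\le i\le2j$, then $\lceil i/2\rceil\le j$, so $e_{n_j}\le4^{-k}$ on $D_{ik}$. These contribute at most $\sum_{i\ge j-1}4^{-i}\sum_k2^{-k}\le\frac{16}{3}4^{-j}$.
- Those with $i>2j$ have total weight at most $2\cdot4^{-j}$, and $e_{n_j}\le1$.

Adding the four contributions proves (8).

*Step 3: the fixed point.* Let $Z_j(V)$ be defined like $Z_j$, with $\mu_V$ in place of $\Pi$. Put

$$R_j(\theta,V)=\mathrm E_\theta Z_j(V),\qquad\bar R_{jk}(V)=\int R_j(\theta,V)\,V_{jk}(d\theta).$$

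The maximum defining $Z_j(V)$ is over finitely many $n$. So both functions are continuous in $V$, by Lemma 2. Since $w_{jk}V_{jk}\le\mu_V$, Lemma 1 and (8) give

$$\bar R_{jk}(V)\le2\sqrt{11\cdot2^{-k}}\le7\cdot2^{-k/2}\qquad\text{for all }V.\tag{9}$$

Following Nash (1951), for $\theta\in D_{jk}$ set

$$g_{jk}(\theta)=\{R_j(\theta,V)-\bar R_{jk}(V)\}_+,\qquad V'_{jk}(\theta)=\frac{V_{jk}(\theta)+g_{jk}(\theta)}{1+\sum_{\theta'\in D_{jk}}g_{jk}(\theta')}.$$

The map $V\mapsto V'$ is continuous from $\mathcal V$ to itself. By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. Let $V$ be one.

Then $g_{jk}(\theta)=V_{jk}(\theta)\sum_{\theta'}g_{jk}(\theta')$. If this sum were positive, $R_j(\cdot,V)$ would exceed its $V_{jk}$-average at every atom of $V_{jk}$, which is impossible. So $g_{jk}=0$, and the bound in (9) holds for $R_j(\theta,V)$ at every $\theta\in D_{jk}$.

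Now $Z_j(V)$ is a $[0,1]$-valued function of $X^{n_{j+1}}$, and $D_{jk}$ is a $2^{-j}$-net. Hence

$$R_j(\theta_0,V)\le7\cdot2^{-k/2}+2^{-j}\le8\cdot2^{-k/2}\qquad\text{for all }\theta_0\in A_{jk}.\tag{10}$$

*Step 4: conclusion.* For fixed $\theta_0$ and $k$, we have $\theta_0\in A_{jk}$ for all large $j$. So (10) gives $R_j(\theta_0,V)\to0$.

In the uniform case, add to (7) the requirement that $e_{n_j}\le4^{-2j}$ on $\Theta_j$. Then $\sum_je_{n_j}(\theta_0)<\infty$, and $\theta_0\in A_{jj}$ for all large $j$. By (10), $\sum_jR_j(\theta_0,V)<\infty$.

Finally, let $\Gamma$ be the discrete measure $\mu_V-\Pi_0$, normalized. For $0<\varepsilon<1$ there are constants $0<C_1\le C_2<\infty$ with $C_1\mu_V\le\Pi\le C_2\mu_V$. Therefore $\Pi^n\le(C_2/C_1)\mu_V^n$, and so $Z_j\le(C_2/C_1)Z_j(V)$. $\square$

THEOREM 3. *In a σ-precompact model the following are equivalent.*

(a) *Some estimator $T_n(X^n)$ converges in probability to $\psi(\theta)$ under every $P_\theta$.*

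(b) *Some prior is consistent in probability for $\psi$ at every point.*

(c) *For every prior $\Pi_0$ there is a discrete prior $\Gamma$ such that, for all $0<\varepsilon<1$, the prior $(1-\varepsilon)\Pi_0+\varepsilon\Gamma$ is consistent in probability for $\psi$ at every point.*

*If the convergence in* (a) *is uniform on each $\Theta_j$, then* (c) *holds with almost sure consistency.*

PROOF. Assume (a), and apply Theorem 2 with $\ell_{mn}=d(T_m,\psi(\theta))$. Since $d\le1$, we have $e_m(\theta)\to0$. For $n_j\le n<n_{j+1}$,

$$\int d(\psi(\theta),\psi(\theta_0))\,\Pi^n(d\theta)\le Z_j+d(T_{n_j},\psi(\theta_0)).$$

The right side has expectation at most $\mathrm E_{\theta_0}Z_j+e_{n_j}(\theta_0)$, which tends to zero. In the uniform case these expectations are summable in $j$, so the right side tends to zero almost surely. Also $\Pi^n$ is almost surely a probability measure, by the proof of Lemma 2. This proves (c) and the last assertion.

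Clearly (c) implies (b). Assume (b), and let $(y_i)$ be dense in the range space. Let $T_n$ be the first $y_i$ for which $\int d(y_i,\psi)\,d\Pi^n$ is within $1/n$ of its infimum. With probability tending to one $\Pi^n$ is a probability measure, and then

$$d(T_n,\psi(\theta_0))\le2\int d(\psi,\psi(\theta_0))\,d\Pi^n+1/n.$$

This gives (a). $\square$

REMARK 2. Theorem 3 applies to the model of Section 3. That model therefore has priors that are consistent in probability everywhere, and none that is almost surely consistent everywhere. The two facts are compatible because each of the $L_k$ misleading episodes at level $k$ is individually improbable. In particular, uniformity cannot be dropped from the last assertion of Theorem 3, even if $T_n$ converges almost surely.

**5. Illustrations.** In each case below, the prior can be taken of the form $(1-\varepsilon)\Pi_0+\varepsilon\Gamma$, with $\Pi_0$ and $\varepsilon\in(0,1)$ arbitrary.

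5.1. *Ergodic processes.* Let $\Theta$ be any family of stationary ergodic laws on a finite alphabet. Empirical block frequencies estimate the law consistently in the weak topology. The entropy rate also has a consistent estimator [Ornstein and Weiss (1990)]. By Theorem 3, the family carries a prior whose posterior is consistent in probability for both, at every member. By Corollary 1, the corresponding almost sure statement is false, even for the frequency of one symbol.

5.2. *Rates of convergence.* In a σ-precompact model, suppose that $d(T_n,\psi(\theta))\le\varepsilon_n$ for all large $n$, almost surely under every $P_\theta$. Take $\ell_{mn}=1\{d(T_n,\psi(\theta))>\varepsilon_n\}$ in Theorem 2. The triangle inequality gives one prior, independent of $n$, such that

$$\Pi^n(\{\theta:d(\psi(\theta),\psi(\theta_0))>2\varepsilon_n\})\to0$$

in probability at every $\theta_0$. The convergence is almost sure if, for each $j$,

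$$\sum_n\sup_{\theta\in\Theta_j}P_\theta(d(T_n,\psi(\theta))>\varepsilon_n)<\infty.$$

Thus an almost sure rate, in any metric and under any dependence, is attained by a posterior up to a factor of two.

5.3. *Predictive densities.* Let the model be σ-precompact, with $\nu_n=\nu^n$. Write $f_\theta(\cdot\mid X^n)$ for the conditional density of $X_{n+1}$, and $f_n=\int f_\theta(\cdot\mid X^n)\,\Pi^n(d\theta)$ for the Bayes predictive density. Suppose some density forecasts $g_n$ satisfy $\|g_n-f_\theta(\cdot\mid X^n)\|_1\to0$ almost surely under every $P_\theta$. Let $\ell_{mn}$ be half this distance. By convexity, for $n_j\le n<n_{j+1}$,

$$\|f_n-f_{\theta_0}(\cdot\mid X^n)\|_1\le2Z_j+\|g_n-f_{\theta_0}(\cdot\mid X^n)\|_1.$$

By Theorem 2, the left side tends to zero in probability at every $\theta_0$. The predictive results of Walker (2004), for independent data and a given prior, concern Cesàro averages. With the prior constructed here, the sequence $f_n$ itself is consistent.

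**6. Discussion.** For σ-precompact models, and so for all finite-alphabet models, a prior that is consistent in probability everywhere exists exactly when a consistent estimator does. An arbitrarily small change to any prior achieves it. Almost sure consistency is a stronger demand than the existence of a strongly consistent estimator. No sufficient conditions on the prior, whether based on sieves, summability or martingales, can be met at every point of the model in Section 3.

The distinction matters when data are monitored as they arrive. Take any prior of full support in that model. Stop at the first time after $n_0$ at which the posterior gives probability above $0.99$ to the hypothesis that the sample mean rejects. Under the parameter supplied by Theorem 1, this rule stops almost surely. The posterior is then wrong with probability tending to one as $n_0\to\infty$.

Three questions remain. We do not know whether σ-precompactness can be removed from Theorem 3 for general dependent data. The component $\Gamma$ comes from a fixed point theorem, and we have no method for computing it. Finally, the model of Section 3 was built for its purpose, and it would be useful to characterize the models that do admit an almost surely consistent prior.
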